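\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pin}{Pin}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\HH{\mathbb H}
\def\Z{\mathbb Z}
\def\M{\mathbf M}
\def\eps{\varepsilon}

\begin{document}

\title[Algebraic models for group actions]{An equivariant Nash--Tognoli theorem for $SU(2)$ and $O(3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves the Algebraic Realization Conjecture for $SU(2)$, $SO(3)$, $O(3)$ and all their infinite closed subgroups. The data are a closed manifold with a smooth action of one of these groups, with arbitrary isotropy, and finitely many equivariant vector bundles. The conclusion is that the manifold is equivariantly diffeomorphic to a nonsingular real algebraic set in a representation, in such a way that the bundles become strongly algebraic. The proof is an induction on the dimension of the orbit space. Blow-ups and elementary transformations show, for every compact Lie group, that at each step a bundle matters only through its fiber at one point. For the groups in question this allows the bundles to be replaced by bundles pulled back from a few explicit varieties of dimension at most four, over which the remaining bordism problem is solved directly.
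\end{abstract}

\maketitle

\section{Introduction}

The theorem of Nash \cite{Nash} and Tognoli \cite{Tog}, that every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set, has been carried over to manifolds with many kinds of additional structure. There are versions for vector bundles, due to Benedetti and Tognoli \cite{BT}, and for submanifolds, maps and certain singular spaces, for which see Akbulut and King \cite{AK}. The version for an action of a compact Lie group is the Algebraic Realization Conjecture, which goes back to Dovermann, Masuda and Petrie \cite{DMP}. Dovermann and Masuda \cite{DM} reduced it to a problem in equivariant bordism. They proved it for semifree actions, and for products of a group of odd order with an elementary abelian $2$-group. Dovermann, Masuda and Suh \cite{DMS} extended this to manifolds with equivariant vector bundles.

Nearest to what is done here are Wasserman's use of blow-ups to simplify the isotropy groups of an action \cite{Was} and the work of Dovermann and Wasserman on cyclic groups, see for instance \cite{DW}. We know of no earlier proof of the conjecture for a nonabelian connected group without a restriction on the actions. We prove it, with bundles, for $SU(2)$, $SO(3)$ and the related groups listed in Theorem~\ref{Main}. Several steps hold for all compact Lie groups, but we do not settle the conjecture in that generality.

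\medskip
Manifolds and actions will be smooth, vector bundles real and of constant rank, representations real and orthogonal, and bordism unoriented. A representation $V$ also stands for the product bundle with fiber $V$. A map between real algebraic sets is \emph{regular} if it is the quotient of a polynomial map by a nowhere vanishing polynomial. The Grassmannian $\Gr_k(V)$ is the nonsingular algebraic set of orthogonal projections of rank $k$ in $\End(V)$, and $P(V)=\Gr_1(V)$.

Let $G$ be a compact Lie group. A \emph{$G$-pair}
\begin{equation*}
\M=(M;E_1,\dots,E_s)
\end{equation*}
is a closed $G$-manifold of pure dimension together with a finite list of $G$-vector bundles. The pair is \emph{algebraic} if $M$ is a nonsingular invariant algebraic subset of a representation and each $E_i$ is the pull-back of the tautological bundle by an equivariant regular map to a Grassmannian. Such bundles are called strongly algebraic in \cite{DMS}; we will just say algebraic. A pair is \emph{realizable} if it is isomorphic to an algebraic pair. Our point of departure is the following result.

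\begin{theorem}[Dovermann, Masuda and Suh \cite{DMS}]\label{Bordism}
A $G$-pair which is equivariantly bordant to an algebraic $G$-pair is realizable.
\end{theorem}

Here the bundles are required to extend over the bordism. The statement is Theorem~C of \cite{DMS} applied to maps into a product of Grassmannians. In particular $\M\sqcup\M$, being a boundary, is always realizable.

\medskip
The \emph{cohomogeneity} of a pair is the dimension of its orbit space. Fix $G$ and an integer $c\ge0$, and assume:
\begin{equation}\label{Hyp}
\text{every $G$-pair of cohomogeneity less than $c$ is realizable.}
\end{equation}
If $N\subset G$ is a closed subgroup and $\M$ is an $N$-pair, then the induced pair $G\times_N\M$ has the same orbit space. We write $\M\equiv0$ if $G\times_N\M$ is realizable, and $\M\equiv\M'$ if $\M\sqcup\M'\equiv0$. By Theorem~\ref{Bordism} this is congruence modulo a subgroup of a bordism group. Algebraic $N$-pairs satisfy $\M\equiv0$, as is shown in Appendix~\ref{Appendix}.

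In the next five propositions we assume \eqref{Hyp}, the group $N$ is a closed subgroup of $G$, and the pairs have cohomogeneity at most $c$. A \emph{modification} is a finite composition of real blow-ups along closed, invariant, nowhere dense submanifolds. To modify a pair is to modify the manifold and pull back the bundles.

\begin{proposition}\label{Modification}
If $\M'$ is a modification of the $N$-pair $\M$, then $\M'\equiv\M$.
\end{proposition}

The proof is in Section~\ref{sBlowUps}. The main point is that the bundles can be changed as well.

\begin{proposition}\label{OneFiber}
Let $(M;E_1,\dots,E_s)$ and $(M;S_1,\dots,S_s)$ be $N$-pairs with $M/N$ connected. Suppose that at some point $x$ the fibers $E_{i,x}$ and $S_{i,x}$ are isomorphic representations of the isotropy group $N_x$ for every $i$. Then
\begin{equation*}
(M;E_1,\dots,E_s)\equiv(M;S_1,\dots,S_s).
\end{equation*}
\end{proposition}

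The idea that a bordism class is determined at a generic point, up to classes coming from lower dimension, is familiar from the generalized degree formula of Levine and Morel \cite{LM}.

Let $H$ be a closed normal subgroup of $N$. An $N$-manifold or $N$-pair is \emph{of type $H$} if $H$ acts trivially on the manifold and $N/H$ acts freely on a dense open subset. The action of $H$ on the bundles is arbitrary.

\begin{proposition}\label{Type}
Let $\M$ be a $G$-pair with connected orbit space and principal isotropy group $H$, and let $N$ be the normalizer of $H$. Some modification of $\M$ is induced from an $N$-pair of type $H$.
\end{proposition}

These two propositions are proved in Section~\ref{sFiber}. They leave one problem for each closed subgroup $H$. The cases that occur in $SU(2)$ are covered by the following statements, proved in Sections~\ref{sFinite} and~\ref{sCyclic}. We view $SU(2)$ as the group of unit quaternions, with subgroups $T=\{e^{i\theta}\}$ and $\Pin(2)=T\cup jT$.

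\begin{proposition}\label{FiniteWeyl}
If $N/H$ is trivial, of order two, or the symmetric group on three letters, then $\M\equiv0$ for every $N$-pair $\M$ of type $H$.
\end{proposition}

\begin{proposition}\label{Cyclic}
If $N$ is $T$, $\Pin(2)$ or $SU(2)$, and $H\subset T$ is a finite normal subgroup of $N$, then $\M\equiv0$ for every $N$-pair $\M$ of type $H$.
\end{proposition}

The induction on $c$ is carried out in Section~\ref{sInduction}. It gives our main result.

\begin{theorem}\label{Main}
Let $G$ be a quotient of $G_0\times(\Z/2)^k$, where $G_0$ is $T$, $\Pin(2)$ or $SU(2)$ and $k\ge0$. Then every $G$-pair is realizable.

In particular, let $G$ be an infinite closed subgroup of $SU(2)$ or of $O(3)$. Every closed smooth $G$-manifold is equivariantly diffeomorphic to a nonsingular real algebraic $G$-set, which can be chosen so that finitely many given $G$-vector bundles become strongly algebraic.
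\end{theorem}


\section{Two model bordisms}

The two constructions of this section are due to Conner and Floyd \cite{CF}. We state them in the equivariant form in which they will be used. If $F$ is a vector bundle, $P(F)$ is its bundle of lines.

\begin{lemma}\label{Involution}
Let $f:M\to Y$ be an $N$-map with $M$ closed. Suppose that $z\in N$ acts trivially on $Y$, and acts on $M$ as an involution which commutes with $N$ and whose fixed set $C$ is nowhere dense. Let $\nu$ be the normal bundle of $C$. Then $f$ is equivariantly bordant to the composition $P(\nu\oplus\R)\to C\to Y$.
\end{lemma}

\begin{proof}
The involution $(x,t)\mapsto(zx,-t)$ of $M\times[-1,1]$ commutes with the action of $N$ on the first factor, and its fixed set is $C\times\{0\}$. Remove an invariant open tubular neighborhood of this set and divide by the involution. The result is an $N$-manifold with boundary $M\sqcup P(\nu\oplus\R)$, to which $f$ descends because $f\circ z=f$. Shrinking the radius of the tube to zero gives an equivariant homotopy from the resulting map on $P(\nu\oplus\R)$ to the stated one.
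\end{proof}

\begin{lemma}\label{Free}
Let $H$ be normal in $N$ and let $\beta:Y\to\R P^e$ be a principal $N/H$-bundle. Let $f:M\to Y$ be an $N$-map, where $M$ is closed and $H$ acts trivially on $M$. There are closed manifolds $X_l$ with trivial action such that $f$ is bordant to the projection
\begin{equation*}
\bigsqcup_{l=0}^e X_l\times\beta^{-1}(\R P^l)\to Y,
\end{equation*}
through a bordism on which $H$ acts trivially and $N/H$ acts freely.
\end{lemma}

\begin{proof}
The manifold $M$ is the pull-back of $Y$ by the induced map $M/N\to\R P^e$. The linear subspaces $\R P^l$ give a basis of $H_*(\R P^e;\Z/2)$, so they generate the unoriented bordism of $\R P^e$ as a module over the bordism ring \cite[\S17]{CF}. Pull $Y$ back to a bordism from $M/N$ to $\bigsqcup X_l\times\R P^l$.
\end{proof}

By the Nash--Tognoli theorem the $X_l$ may be taken to be nonsingular algebraic sets.

To use Lemma~\ref{Involution} for a pair one needs the bundles to come from a space on which $z$ acts trivially. This cannot always be arranged, which is the reason for the case distinctions of Sections~\ref{sFinite} and~\ref{sCyclic}.

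\begin{example}
Let $\Pin(2)$ act on $P(\HH)=\R P^3$ by left multiplication. The element $z=i$ acts as an involution commuting with the group. The tautological line bundle is not the pull-back of an equivariant bundle from a space on which $z$ has a fixed point: over such a point, $z$ would act on a real line with square $-1$.
\end{example}


\section{Projective bundles and blow-ups}\label{sBlowUps}

From here to the end of Section~\ref{sCyclic} we assume \eqref{Hyp}, and $N$ is a closed subgroup of $G$. The $N$-manifold $M$ is closed and has cohomogeneity at most $c$.

\begin{lemma}\label{Tower}
Let $C\subset M$ be a closed, invariant, nowhere dense submanifold and $F$ an $N$-vector bundle over $C$. Give $P(F)$ any list of bundles formed by sums and tensor products from the tautological line bundle $\lambda$ and pull-backs of $N$-vector bundles over $C$. The resulting pair is $\equiv0$.
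\end{lemma}

\begin{proof}
Treating the orbits of components of $C$ separately, we may suppose that $C/N$ is connected. At a point $x$ of a principal orbit of $C$, a slice in $M$ has the form $\R^{\dim C/N}\times\nu_x$, with trivial action on the first factor. Since $\nu_x\ne0$, the quotient $\nu_x/N_x$ has positive dimension. Hence $\dim C/N<c$.

By \eqref{Hyp} we may take $X=G\times_NC$ and all the induced bundles involved to be algebraic. If $p:X\to\Gr_k(V)$ defines $G\times_NF$, then
\begin{equation*}
G\times_NP(F)=\{(x,q)\in X\times P(V):p(x)q=q\}.
\end{equation*}
This algebraic set is nonsingular, because Zariski locally over $X$ it is a product with a projective space. On it $\lambda$ is defined by the regular map $q$. Pull-backs, sums and tensor products of algebraic bundles are algebraic.
\end{proof}

Together with Lemma~\ref{Involution} this gives:

\begin{corollary}\label{Central}
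Let $f:M\to Y$ and $z$ be as in Lemma~\ref{Involution}. Then $(M;f^*S_1,\dots,f^*S_s)\equiv0$ for all $N$-vector bundles $S_i$ over $Y$.
\end{corollary}

We will use fiber sums. Suppose that two pairs contain invariant closed disk bundles of codimension zero, both identified with $D(\nu)$ compatibly with the vector bundles. Their \emph{fiber sum} is obtained by deleting the interiors and gluing the boundaries. It is bordant to the disjoint union: attach $D(\nu)\times[0,1]$ to one end of the cylinder over that union.

\begin{proof}[Proof of Proposition~\ref{Modification}]
It is enough to consider one blow-up, with center $C$ and normal bundle $\nu$. Over a tubular neighborhood of $C$, each $E_i$ is the pull-back of $E_i|_C$. Give $P(\nu\oplus\R)$ the pull-backs of the $E_i|_C$. It contains $D(\nu)$, and the closure of the complement is the disk bundle of the tautological line bundle over $P(\nu)$. So the blown-up pair is the fiber sum of $\M$ and $P(\nu\oplus\R)$, and Lemma~\ref{Tower} applies.
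\end{proof}

Let $D\subset M$ be a closed invariant hypersurface, $E$ an $N$-vector bundle, and $I\subset E|_D$ an invariant subbundle. The \emph{elementary transformation} of $E$ along $I$ is the $N$-vector bundle $E'$ whose sections are the sections of $E$ with values in $I$ along $D$. If $t$ is a local equation of $D$, and $e_1,\dots,e_r$ is a frame of $E$ whose first $k$ members span $I$, then
\begin{equation}\label{Frame}
e_1,\dots,e_k,\ te_{k+1},\dots,te_r
\end{equation}
is a frame of $E'$. Off $D$ the two bundles are identified.

\begin{lemma}\label{Elementary}
We have $(M;E',E_2,\dots,E_s)\equiv(M;E,E_2,\dots,E_s)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal line bundle of $D$, and write $E|_D=I\oplus J$ invariantly. Identify a tubular neighborhood of $D$ with $D(\nu)$, and the bundles over it with pull-backs from $D$. On $P=P(\nu\oplus\R)$ let $E'_P$ be the elementary transformation of the pull-back of $E|_D$ along $I$, performed on the zero section of $\nu\subset P$. This hypersurface is the transverse zero set of the natural section of $\Hom(\lambda,\nu)$. Therefore
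\begin{equation*}
E'_P\cong I\oplus(J\otimes\lambda\otimes\nu^*).
\end{equation*}
By Lemma~\ref{Tower}, the pair formed by $P$, $E_P'$ and the pull-backs of $E_2|_D,\dots,E_s|_D$ is $\equiv0$.

The inversion $v\mapsto v/|v|^2$ identifies the part $\{|v|\ge1\}$ of $P$, including the section at infinity, with $D(\nu)$. It is the identity on the boundary, and over this part $E'_P$ is the pull-back of $E|_D$. Form the fiber sum with $(M;E,E_2,\dots,E_s)$ by means of this identification. The effect is to replace the tubular neighborhood of $D$ by the part $\{|v|\le1\}$ of $P$, which gives $(M;E',E_2,\dots,E_s)$.
\end{proof}


\section{Passage to a single fiber}\label{sFiber}

We use Hironaka's principalization theorem in its canonical form, see \cite[Theorems~1.10 and~13.2]{BM} and \cite{Wlo}. Let $M$ be a compact real analytic manifold and $\mathcal I$ a locally finitely generated ideal sheaf with nowhere dense zero set. There is a finite sequence of blow-ups along closed nowhere dense analytic submanifolds after which $\mathcal I$ is locally generated by a monomial in the equations of the exceptional divisors. These divisors are smooth closed hypersurfaces with normal crossings; centers of codimension one are allowed. The construction commutes with analytic automorphisms preserving $\mathcal I$. So if a group acts by such automorphisms, then all centers and all exceptional divisors are invariant.

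\begin{lemma}\label{Diagonal}
Let $M/N$ be connected, let $S$ and $E$ be $N$-vector bundles, and let $r$ be the smaller of their ranks. Suppose that at some point $x$ there is an $N_x$-linear map $S_x\to E_x$ of rank $r$. After a modification there are an equivariant bundle map $\phi:S\to E$ and finitely many invariant smooth closed hypersurfaces $D_\alpha$, with normal crossings and with each $D_\alpha/N$ connected, such that in suitable frames near any point
\begin{equation}\label{Smith}
\phi(s_i)=m_ie_i\quad(i\le r),\qquad \phi(s_i)=0\quad(i>r).
\end{equation}
Here the $m_i$ are monomials in local equations of the $D_\alpha$, and each divides the next. In particular, the kernel and the image of $\phi$ over the complement of $\bigcup D_\alpha$ extend to invariant subbundles.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{Bordism}, for the group $N$, to two copies of $(M;S,E)$. We may then suppose that $M$ is a union of components of a nonsingular algebraic set in a representation $\Omega$, and that $S$ and $E$ are defined by regular projections $p_S$ and $p_E$ in a representation $V$. By Lemma~\ref{Values} there is an equivariant polynomial map $A:\Omega\to\End(V)$ whose value at $x$ extends the given linear map. Put $\phi=p_EAp_S$. This map is analytic and has rank $r$ somewhere on each component of $M$, hence on a dense open set.

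Let $\mathcal I_k$ be the ideal of $k\times k$ minors of $\phi$, and principalize the invariant ideal $\mathcal I_1\cdots\mathcal I_r$. Take as the $D_\alpha$ the orbits of the components of the exceptional divisors. A factor of an invertible ideal is invertible, so each $\mathcal I_k$ is now locally principal. By unique factorization it is generated by a monomial.

If $\mathcal I_1=(m_1)$ near a point, then $\phi/m_1$ has an entry which is a unit. Row and column operations split off this entry, and the ideals of minors of the remaining block are $m_1^{-k-1}\mathcal I_{k+1}$. Induction gives \eqref{Smith}. Off the $D_\alpha$ the image is spanned by $e_1,\dots,e_r$ and the kernel by the $s_i$ with $i>r$. These local extensions agree on overlaps and are invariant, by density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{OneFiber}]
We may change one bundle at a time, say $E$ to $S$. By Proposition~\ref{Modification} we may replace $M$ by the modification given by Lemma~\ref{Diagonal}. Both bundles have rank $r$.

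Suppose that $\det\phi$ vanishes on $D=D_\alpha$. Near a point of $D$ let $t$ be its equation, and let $m_1,\dots,m_k$ be those monomials in \eqref{Smith} which are not divisible by $t$. Thus $k<r$. At the points of $D$ that lie on no other $D_\beta$, the span of $e_1,\dots,e_k$ is the image of $\phi$. So these spans define an invariant subbundle $I\subset E|_D$.

The map $\phi$ factors equivariantly through the elementary transformation $E'$ of $E$ along $I$. In the frame \eqref{Frame} the new map has diagonal entries
\begin{equation*}
m_1,\dots,m_k,\ m_{k+1}/t,\dots,m_r/t,
\end{equation*}
so it is again of the form \eqref{Smith}. The order of the determinant has dropped along $D$ and is unchanged along the other hypersurfaces. After finitely many such steps $\phi$ is an isomorphism, and Lemma~\ref{Elementary} applies to each step.
\end{proof}

We will often use that a manifold with an equivariant map to a homogeneous space $G/N$ is induced from the fiber over the identity coset, and so are its equivariant bundles.

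\begin{proof}[Proof of Proposition~\ref{Type}]
Choose a representation $V$ of $G$ containing a vector with isotropy group $H$ \cite[Chapter~0]{Bre}. Then $H$ is the group of all elements that fix $V^H$ pointwise. Hence the stabilizer of $V^H$ in $\Gr_k(V)$, where $k=\dim V^H$, is $N$.

Apply Lemma~\ref{Diagonal} to the product bundles $\R^k$ and $V$, at a point with isotropy group $H$. After a modification, the image of $\phi$ defines an equivariant map $f:M\to\Gr_k(V)$. On a dense open invariant set, the group $G_y$ is conjugate to $H$ and $\phi_y$ is injective. There $f(y)=V^{G_y}$, by counting dimensions. So $f$ takes values in the closed orbit of $V^H$, which is $G/N$. If $y$ belongs to that open set and $f(y)=V^H$, then $G_y\subset H$, and therefore $G_y=H$. Such points are dense in the fiber $f^{-1}(V^H)$, which is thus of type $H$.
\end{proof}

The last lemma of this section produces maps to small Grassmannians. These play the role of generalized Severi--Brauer varieties.

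\begin{lemma}\label{Remainder}
Let $M$ be of type $H$ with $M/N$ connected. Let $V$ be a representation of $N$ with $V|_H\cong d\rho$, where $\rho$ is irreducible. Suppose that $\rho$ has multiplicity $qd+r$, with $0<r<d$, in the fibers of some $N$-vector bundle. After a modification there is an equivariant map from $M$ to the manifold of $H$-submodules of $V$ isomorphic to $r\rho$.
\end{lemma}

\begin{proof}
The isomorphism class of $\rho$ is invariant under $N$, so the $\rho$-isotypic part $E$ of the bundle is an $N$-vector bundle. At a point with isotropy group $H$ there is a surjective $H$-linear map from the fiber of $E$ to $V^{\oplus q}$. Lemma~\ref{Diagonal} gives, after a modification, a kernel bundle $K$ with fibers $r\rho$. Apply the same lemma to $K$ and $V$, and take the extended image. The type of the fibers as $H$-modules is locally constant, so it does not change on passing to the extensions.
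\end{proof}

In what follows, modifications will be made without change of notation. This is allowed by Proposition~\ref{Modification}. They preserve the type and the connectedness of $M$ and of $M/N$.


\section{Finite Weyl groups}\label{sFinite}

We prove Proposition~\ref{FiniteWeyl}. Write $W=N/H$. In each case we may assume that $M/N$ is connected.

Suppose first that $W$ is trivial. By Proposition~\ref{OneFiber} the bundles may be replaced by product bundles. The Nash--Tognoli theorem then gives an algebraic $N$-pair.

\medskip
Suppose next that $W$ has order two. If $M$ is disconnected, it is induced from an $H$-manifold and the previous case applies. If $M$ is connected, then each $E_i$ has a fiber type $\sigma_i$, a representation of $H$ whose class is invariant under $W$. For an irreducible representation $\rho$ of $H$, the restriction of $V_\rho=\Ind_H^N\rho$ is the sum of $\rho$ and its conjugate under $W$. Hence we can write
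\begin{equation}\label{Split}
\sigma_i\cong U_i|_H\oplus\bigoplus_{\rho\in R_i}\rho.
\end{equation}
Here $U_i$ is a representation of $N$, and $R_i$ is the set of those invariant irreducible representations that do not extend to $N$ and have odd multiplicity in $\sigma_i$.

If all $R_i$ are empty, replace $E_i$ by the product bundle $U_i$. Corollary~\ref{Central} applies, with $Y$ a point and $z\in N\setminus H$.

Otherwise, for $\rho\in R=\bigcup R_i$, let $Y_\rho$ be the set of irreducible $H$-submodules of $V_\rho|_H\cong2\rho$. The algebra $\End_H(V_\rho)$ consists of the $2\times2$ matrices over $\R$, $\C$ or $\HH$. The projections onto elements of $Y_\rho$ are the matrices $(1+u)/2$ with $u$ Hermitian, traceless and $u^2=1$. Thus $Y_\rho$ is the unit sphere in the space of traceless Hermitian matrices, and its tautological bundle is algebraic with fiber $\rho$. The group $W$ acts on this space by an orthogonal involution. A fixed point in $Y_\rho$ would be an extension of $\rho$ to $N$, so the involution is $-1$.

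Let $Y=S^e$ be one of the $Y_\rho$ of least dimension. Linear isometric embeddings of $Y$ into the others are regular and equivariant. By \eqref{Split} there are therefore algebraic $N$-vector bundles $S_i$ over $Y$ with fibers $\sigma_i$. Lemma~\ref{Remainder}, with $d=2$ and $r=1$, gives $f:M\to Y$, and Proposition~\ref{OneFiber} lets us replace $E_i$ by $f^*S_i$. By Lemma~\ref{Free} the new pair is bordant to $\bigsqcup X_l\times S^l$ with the restrictions of the $S_i$. This is an algebraic $N$-pair, so $\M\equiv0$.

\medskip
Finally let $W$ be the symmetric group on three letters, and let $N_1\subset N$ be the preimage of a subgroup of order two. Consider the threefold covering
\begin{equation*}
\widehat M=M\times N/N_1\cong N\times_{N_1}M\to M,
\end{equation*}
with the pulled-back bundles. It is $\equiv0$ by the previous case. It suffices to show that, after a modification of $M$, it is bordant to $M$ over $M$.

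Let $V$ be the two-dimensional irreducible representation of $W$. Lemma~\ref{Remainder}, applied to the trivial line bundle, gives $f:M\to P(V)$. Let $\theta$ be the angle that a line makes with a fixed axis of reflection. The function $\cos6\theta$ on $P(V)$ is invariant. Choose a regular value $t\in(-1,1)$ of its composition with $f$. The level set $L\subset M$ divides $M$ into two parts $M_+$ and $M_-$.

Each of the sets $\{\cos6\theta\ge t\}$ and $\{\cos6\theta\le t\}$ consists of three arcs. Each arc is preserved by exactly one reflection, and arcs that meet belong to different reflections. Assigning to an arc the point of $N/N_1$ fixed by its reflection gives equivariant sections $s_\pm$ of $\widehat M$ over $M_\pm$, which are disjoint over $L$. In particular $\widehat M|_L$ is equivariantly the union of three copies of $L$.

Cut $\widehat M$ along $\widehat M|_L$ and reglue it by the transposition of $s_+$ and $s_-$. This changes the bordism class over $M$ by the mapping torus of the transposition. The mapping torus is $L\times(S^1\sqcup S^1)$, mapped to $M$ through $L$, so it bounds. The reglued covering has a global equivariant section, so it is the union of $M$ and an equivariant double covering of $M$. The latter bounds its associated interval bundle. This completes the proof of Proposition~\ref{FiniteWeyl}.


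\section{Cyclic isotropy}\label{sCyclic}

We prove Proposition~\ref{Cyclic}, again assuming that $M/N$ is connected. Let $n$ be the order of $H$.

If $N=SU(2)$, then $H$ is central and acts trivially on the adjoint representation. Lemma~\ref{Remainder}, applied to the trivial line bundle, gives a map to
\begin{equation*}
P(\mathfrak{su}(2))=SU(2)/\Pin(2).
\end{equation*}
Passing to a fiber, we are reduced to $N=\Pin(2)$.

So let $N$ be $T$ or $\Pin(2)$, and let $z\in T$ have order $2n$. Its image in $W=N/H$ is central of order two, and its fixed set in a manifold of type $H$ is nowhere dense.

Write $\rho_k$ for the real representation $\C$ on which $h\in H$ acts by $h^k$. The irreducible representations of $H$ are the trivial one, the $\rho_k$ with $0<k<n/2$, and, if $n=2m$, the sign representation $\eps$. Note that $\rho_m=2\eps$. All these classes are invariant under $N$, so each $E_i$ has a single fiber type $\sigma_i$. By Proposition~\ref{OneFiber} and Corollary~\ref{Central},
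\begin{equation}\label{Extendable}
\M\equiv0\quad\text{if every $\sigma_i$ extends to a representation of $N$.}
\end{equation}

Let $N=T$. All $\rho_k$ extend, so \eqref{Extendable} applies unless $n=2m$ and $\eps$ has odd multiplicity in some $\sigma_i$. In that case let $V$ be the representation $\C$ of weight $m$. Lemma~\ref{Remainder} gives a map to $P(V)=T/H$, and Proposition~\ref{FiniteWeyl} applies to the fiber.

\medskip
From now on $N=\Pin(2)$. For even $k$ let $V_k=\C$, with $e^{i\theta}$ acting by $e^{ik\theta}$ and $j$ by conjugation. For odd $k$ let $V_k=\HH$, with $e^{i\theta}$ and $j$ acting by left multiplication by $e^{ik\theta}$ and $j$. Then
\begin{equation}\label{Restrictions}
V_k|_H\cong\rho_k\quad(k\text{ even}),\qquad V_k|_H\cong2\rho_k\quad(k\text{ odd}).
\end{equation}
If $n$ is odd, every class modulo $n$ contains an even number, and \eqref{Extendable} applies. So let $n=2m$.

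Let $Y\subset\Gr_2(\HH)$ be the two-sphere of complex lines $\C v$. On it $T$ acts trivially and $j$ acts antipodally. This action is the one induced from $V_k$ for every odd $k$. So for each odd $k$ we have a tautological algebraic bundle $L_k\subset V_k$ over $Y$, with fiber $\rho_k$.

By \eqref{Restrictions}, if \eqref{Extendable} does not apply then we are in one of the following four cases.

\smallskip
\emph{Case 1: $m$ is even, and $\eps$ has odd multiplicity in some $\sigma_i$.} Lemma~\ref{Remainder} gives a map $M\to P(V_m)$. The group $N$ acts transitively on this circle, and the stabilizer of the real axis is generated by $H$ and $j$. It contains $H$ with index two, so Proposition~\ref{FiniteWeyl} applies to the fiber.

\smallskip
\emph{Case 2: $m$ is odd, and $\eps$ has odd multiplicity in some $\sigma_i$.} The determinant of the $\eps$-isotypic part of $E_i$ is a line bundle with fiber $\eps$. So Lemma~\ref{Remainder} gives $f:M\to P(V_m)=\R P^3$. The map $P(V_m)\to Y$ which sends a real line $\ell$ to $\C\ell$ is regular and equivariant. Its composition
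\begin{equation*}
\beta:P(V_m)\to Y/W=\R P^2
\end{equation*}
with the quotient map is regular and is a principal $W$-bundle. The tautological line bundle, the pull-backs of the $L_k$, and product bundles provide algebraic bundles over $P(V_m)$ with any prescribed fiber type. By Proposition~\ref{OneFiber} we may replace the $E_i$ by pull-backs of such bundles. The sets $\beta^{-1}(\R P^l)$ are nonsingular algebraic sets, since $\beta$ is a regular submersion. Lemma~\ref{Free} therefore gives $\M\equiv0$.

\smallskip
\emph{Case 3: $\eps$ has even multiplicity in every $\sigma_i$, and some $\rho_k$ with $k$ odd and $0<k<m$ has odd multiplicity in some $\sigma_i$.} The image of $H$ generates $\C$ in $\End(V_k)$, so the irreducible $H$-submodules of $V_k$ are the points of $Y$. Lemma~\ref{Remainder} gives $f:M\to Y$. Each $\sigma_i$ is the fiber of a sum of a product bundle and bundles $L_l$, with $l$ odd and $l\le m$. Replace the $E_i$ by the pull-backs of these sums. Since $z$ acts trivially on $Y$, Corollary~\ref{Central} gives $\M\equiv0$.

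\smallskip
\emph{Case 4: $m$ is odd, each $\sigma_i$ is a restriction from $N$ or the sum of such a restriction and $2\eps$, and the second alternative occurs.} Every representation of $N$ is a sum of representations $V_k$ and representations that are trivial on $T$. So in a restriction from $N$ the multiplicity of $\eps$ is divisible by four. Lemma~\ref{Remainder}, with $d=4$ and $r=2$, gives
\begin{equation*}
f:M\to Z=\Gr_2(V_m).
\end{equation*}
The tautological bundle over $Z$ has fiber $2\eps$, so we may assume that $E_i=f^*S_i$ with $S_i$ algebraic. All manifolds over $Z$ will be given the pull-backs of the $S_i$.

To a plane with orthonormal basis $p,q\in\HH$ associate the unit imaginary quaternions $a=q\bar p$ and $b=\bar pq$. This is the usual identification
\begin{equation*}
Z=(S^2\times S^2)/\big((a,b)\sim(-a,-b)\big).
\end{equation*}
Left multiplication by a unit quaternion $g$ sends $(a,b)$ to $(gag^{-1},b)$. Hence
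\begin{equation*}
\beta=\pm b:Z\to\R P^2\qquad\text{and}\qquad h=\langle a,i\rangle^2:Z\to[0,1]
\end{equation*}
are invariant. The map $\beta$ is a submersion. It is regular because $b$ is linear in $p\wedge q$. So the sets $Z_l=\beta^{-1}(\R P^l)$, $l=0,1,2$, are nonsingular algebraic $N$-sets.

Let $0<t<1$. Then $t$ is a regular value of $h$ on each $Z_l$, and
\begin{equation*}
h^{-1}(t)\cong\{a\in S^2:\langle a,i\rangle=\sqrt t\,\}\times S^2.
\end{equation*}
The element $e^{i\theta}$ rotates $a$ through the angle $2m\theta$, so $T/H$ acts simply transitively on the first factor. The element $j$ acts antipodally on the second. Thus $\beta:h^{-1}(t)\to\R P^2$ is a principal $W$-bundle. In particular the $Z_l$ are of type $H$.

Choose $t$ to be a regular value of $h\circ f$, and apply Lemma~\ref{Free} to the map $(h\circ f)^{-1}(t)\to h^{-1}(t)$. With the resulting manifolds $X_l$ put
\begin{equation*}
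M^*=M\sqcup\bigsqcup_{l=0}^2X_l\times Z_l.
\end{equation*}
We have added algebraic pairs of the same dimension as $M$, so $\M^*\equiv\M$. The level set of $M^*$ at $t$ now bounds a free $W$-manifold $B$ over $h^{-1}(t)$. Cut $M^*$ along this level set and close both parts with $B$. This shows that $M^*$ is bordant over $Z$ to $M_+\sqcup M_-$, where $M_+$ maps to $\{h\ge t\}$ and $M_-$ maps to $\{h\le t\}$. Both are closed manifolds of type $H$ and of dimension $\dim M$, so their cohomogeneity is at most $c$.

Moving $a$ along meridians, we deform these maps equivariantly into $\{h=1\}$ and $\{h=0\}$, respectively. On $\{h=1\}$ we have $a=\pm i$, so $z$ acts trivially there. Corollary~\ref{Central} gives $\M_+\equiv0$.

On $\{h=0\}$ consider the equivariant map $\pm a$ to the circle of lines in the plane spanned by $j$ and $ij$. The group $N$ acts transitively on this circle. The stabilizer $N'$ of $\R j$ is generated by $z$ and $j$, and $N'/H\cong(\Z/2)^2$. So $M_-$ is induced from an $N'$-manifold of type $H$ which maps to $\{\pm(j,b):b\in S^2\}$. The element $j$ acts trivially on this last set, and its image in $N'/H$ is central of order two. Corollary~\ref{Central}, applied to $N'$ with $j$ in place of $z$, gives $\M_-\equiv0$. This completes the proof of Proposition~\ref{Cyclic}.


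\section{The induction}\label{sInduction}

We no longer assume \eqref{Hyp}.

\begin{proposition}\label{Product}
Let $K$ be a compact Lie group for which every $K$-pair is realizable. The same is then true for every quotient of $K$ by a closed normal subgroup, and for $K\times\Z/2$.
\end{proposition}

\begin{proof}
Regard a $K/K'$-pair as a $K$-pair and realize it. The algebraic set and the fibers of the bundles lie in the subspaces fixed by $K'$ in the respective representations. So we have an algebraic $K/K'$-pair.

Now let $G=K\times\{1,z\}$, and argue by induction on $c$. Assume \eqref{Hyp}, and let $\M$ have cohomogeneity $c$ and connected orbit space. If $z$ acts trivially on $M$, split each $E_i$ into the two eigenbundles of $z$. Realizing the resulting $K$-pair realizes $\M$.

Otherwise the fixed set of $z$ is nowhere dense. At a point $x$ outside it, the projection $G_x\to K$ is injective. So $E_{i,x}$ embeds, as a $G_x$-module, in a representation $V_i$ of $G$ on which $z$ acts trivially \cite[Chapter~0]{Bre}. By Lemma~\ref{Diagonal}, after a modification there are invariant subbundles $S_i\subset V_i$ which are isomorphic to the $E_i$ over a dense open set. Proposition~\ref{OneFiber} lets us replace $E_i$ by $S_i$. The $S_i$ are pulled back from a product of Grassmannians on which $z$ acts trivially, and Corollary~\ref{Central} applies.
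\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By Proposition~\ref{Product} we may take $G$ to be $T$, $\Pin(2)$ or $SU(2)$. Assume \eqref{Hyp}, which is vacuous for $c=0$. Let $\M$ have cohomogeneity $c$ and connected orbit space. By Propositions~\ref{Modification} and~\ref{Type} it is enough to treat $N$-pairs of type $H$, where $H$ is a closed subgroup of $G$ with normalizer $N$.

If $H$ is conjugate in $G$ to a finite subgroup of $T$, we may assume that $H\subset T$. Then $N$ is $T$, $\Pin(2)$ or $SU(2)$, and Proposition~\ref{Cyclic} applies.

Write $Q_{4n}$ for the group generated by $j$ and the elements of $T$ of order dividing $2n$. Up to conjugacy, the remaining proper closed subgroups are as follows.
\begin{enumerate}
\item In $\Pin(2)$ they are $T$ and the $Q_{4n}$ with $n\ge1$. Each has index two in its normalizer.
\item In $SU(2)$, the groups $T$, $Q_{4n}$ with $n\ge3$, and the binary tetrahedral group have index two in their normalizers. The group $\Pin(2)$ and the binary octahedral and icosahedral groups are their own normalizers. Finally, for $H=Q_8$ the group $N/H$ is the symmetric group on three letters.
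\end{enumerate}
In all these cases, and when $H=G$, Proposition~\ref{FiniteWeyl} applies. This completes the induction.

The infinite closed subgroups of $SU(2)$ are conjugate to $T$, $\Pin(2)$ or $SU(2)$, and those of $SO(3)$ are their quotients by $\{\pm1\}$. An infinite closed subgroup of $O(3)=SO(3)\times\Z/2$ is isomorphic to one of the latter or to its product with $\Z/2$. The second assertion of the theorem follows.
\end{proof}


\appendix
\section{Polynomial maps and induced varieties}\label{Appendix}

The facts collected here are of a standard kind; compare Schwarz \cite{Sch}. We include proofs because we need them together with bundles.

\begin{lemma}\label{Values}
Let $\Omega$ and $\Lambda$ be representations of a compact Lie group $K$. Let $v\in\Omega$, and let $\lambda\in\Lambda$ be fixed by $K_v$. There is an equivariant polynomial map $\Omega\to\Lambda$ with value $\lambda$ at $v$.
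\end{lemma}

\begin{proof}
Approximate the continuous map $kv\mapsto k\lambda$ uniformly on $Kv$ by polynomial maps, and average over $K$. This shows that the values at $v$ of equivariant polynomial maps are dense in $\Lambda^{K_v}$. They form a linear subspace, which is therefore all of $\Lambda^{K_v}$.
\end{proof}

\begin{proposition}
If $N\subset G$ is closed and $\mathbf X$ is an algebraic $N$-pair, then $G\times_N\mathbf X$ is realizable.
\end{proposition}

\begin{proof}
Every representation of $N$ is contained in a representation of $G$. So we may suppose that $X\subset\Omega$ and that the bundles are defined by regular $N$-maps $p:X\to\Gr_k(V)$, where $\Omega$ and $V$ are representations of $G$. Choose a vector $v$ with isotropy group $N$ in a representation $\Omega'$ of $G$. The orbit $Gv$ is an algebraic set, because invariant polynomials separate orbits. It is nonsingular by homogeneity.

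Let $\Lambda$ be a representation of $G$ and $P:\Omega\to\Lambda$ an $N$-equivariant polynomial map. Apply Lemma~\ref{Values} with values in the space of polynomial maps $\Omega\to\Lambda$ of degree at most $\deg P$. We get a $G$-equivariant polynomial map $\widetilde P:\Omega'\times\Omega\to\Lambda$ with $\widetilde P(v,\cdot)=P$.

The ideal of $X$ is generated by a finite-dimensional $N$-invariant space of polynomials. So we can choose $P$ with components that generate this ideal. Then
\begin{equation*}
\widetilde X=\{(u,w)\in Gv\times\Omega:\widetilde P(u,w)=0\}=G\cdot(\{v\}\times X)
\end{equation*}
is an algebraic set and a smooth submanifold, equivariantly diffeomorphic to $G\times_NX$. At a point $(v,w)$ of it, the differentials of $\widetilde P$ and of the equations of $Gv$ span the conormal space. Hence $\widetilde X$ is nonsingular there, and by equivariance everywhere.

Finally write $p=A/b$, with $A$ and $b$ polynomial and $b>0$ on $X$. Averaging the identity $bp=A$ over $N$, we may take $A$ equivariant and $b$ invariant. Then $\widetilde b>0$ on $\widetilde X$, and the regular $G$-map $\widetilde A/\widetilde b$ defines the induced bundle.
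\end{proof}


\end{document}
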